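\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Twisted Ruelle zeta functions at zero detect constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\Sigma,g)$ be a closed oriented Anosov surface of genus $G$. Humbert and
Tao proved that the Ruelle zeta function twisted by an irreducible rank $r$
representation of $\pi_1(\Sigma)$ has order $r(2G-2)$ at zero, outside a set of
representations of complex codimension at least one. We determine this
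codimension in large rank, for every $g$. The exceptional set is empty in all
ranks if and only if $g$ has constant curvature; otherwise it has codimension
exactly one in every large rank. We also construct negatively curved metrics and
acyclic representations for which the zeta function has a zero, or a pole, at the
origin. This proves the first half of a conjecture of Humbert and Tao and
disproves the second. The proofs follow the Pollicott--Ruelle resonances near zero
under perturbation.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Twisted Ruelle zeta function}
Throughout, $\Sigma$ is a closed, connected, oriented surface of genus $G\ge2$,
and $g$ is a smooth metric whose geodesic flow $\varphi_t$ on the unit tangent
bundle $M$ is Anosov. To a representation $\rho:\pi_1(M)\to\GL_r(\CC)$ one attaches
the product over primitive oriented closed geodesics
\[
\zeta_{g,\rho}(s)=\prod_\gamma\det\big(\mathrm{Id}-\rho([\gamma])e^{-s\ell_g(\gamma)}\big),
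\qquad \mathrm{Re}\,s\gg1 .
\]
It continues meromorphically to $\CC$, and $m(g,\rho)$ denotes its order at $s=0$.
Representations of $\Gamma=\pi_1(\Sigma)$ are regarded as representations of
$\pi_1(M)$. We put $b_r=r(2G-2)$ and
\[
\mathcal Z_{g,r}=\{\rho\in\Hom(\Gamma,\GL_r(\CC))\text{ irreducible}: m(g,\rho)\ne b_r\}.
\]
By \cite[Theorem 1]{HT}, this set has complex codimension at least one. Our main
result says when it is empty, and how large it is otherwise.

\begin{thm}\label{main}
For every Anosov surface $(\Sigma,g)$, one of the following holds.
\begin{enumerate}
\item The curvature of $g$ is constant, and $\mathcal Z_{g,r}$ is empty for all $r$.
\item The curvature of $g$ is not constant, and there is $r_0$ such that
$\mathcal Z_{g,r}$ has complex codimension exactly one for all $r\ge r_0$. More
precisely, $\mathcal Z_{g,r}$ contains a locally closed complex hypersurface on
which $m(g,\rho)=b_r+1$, and another on which $m(g,\rho)=b_r-1$.
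\end{enumerate}
\end{thm}

In the second case, direct sums show that $m(g,\rho)-(2G-2)\dim\rho$ takes every
integer value. For irreducible representations of $\pi_1(M)$ that do not come from
$\Gamma$, which are acyclic, the generic order found in \cite{HT} is $0$. This too
has exceptions.

\begin{thm}\label{acyclic}
If $G=2$, there are negatively curved metrics $g_\pm$ and irreducible acyclic
representations $\tau_\pm:\pi_1(M)\to\SL_2(\RR)$ with
\[
m(g_+,\tau_+)=1,\qquad m(g_-,\tau_-)<0 .
\]
In every even genus there are a negatively curved metric $g$ and an irreducible
acyclic $\tau$ with $m(g,\tau)\neq0$.
\end{thm}

The equality $m(g,\rho)=b_r$ is due to Fried \cite{Fri} when $g$ is hyperbolic and
$\rho$ is unitary. Frahm and Spilioti \cite[Corollary C]{FS} removed unitarity, so
that part (1) of Theorem \ref{main} is their result; what is new is part (2). In
variable curvature the equality was proved by Dyatlov and Zworski \cite{DZ17} for
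the trivial representation, by Ceki\'c and Paternain \cite{CP} for unitary ones, and
by Humbert and Tao \cite{HT} for generic ones. For acyclic representations,
$m(g,\rho)=0$ is known in the unitary case \cite{DGRS}, in constant curvature
\cite{BFS}, and generically \cite{HT}.

No exception to either formula was known to the authors of \cite{HT}. Their
Conjecture 1 predicts (1) that some negatively curved metric has an exception to
the first formula, and (2) that the second has none. Theorem \ref{main} proves
(1), for every Anosov metric of nonconstant curvature. Theorem \ref{acyclic}
disproves (2).

Two results in dimension $\dim\Sigma=3$ are close in spirit. Ceki\'c, Delarue,
Dyatlov and Paternain \cite{CDDP} showed that the untwisted order can jump under
conformal perturbation of a hyperbolic metric. Building on this, Becker and Lawton
\cite{BL} recently disproved Fried's identity for the value at zero, using unitary
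characters near the trivial one; they leave open whether the order changes in their
examples. Like these papers, we study the characteristic polynomial of a cluster of
resonances. Unlike theirs, the metrics in Theorem \ref{main} need not be close to a
hyperbolic one.

\subsection{Twisted Pollicott--Ruelle resonances}
Let $A$ be the area of $g$, and $\vol$ the Liouville measure, of mass $2\pi A$. We
view a $1$-form $\theta$ on $\Sigma$ also as a form on $M$, and write $\theta(X)$
for its value on the geodesic vector field $X$. The space $H^1(\Sigma,\RR)$ carries
the intersection form $\Omega(\theta,\theta')=\int_\Sigma\theta\wedge\theta'$ and
the positive definite covariance form
\begin{equation}\label{Q}
Q(\theta,\theta)=\lim_{T\to\infty}\frac1{2T}\int_M\Big(\int_0^T\theta(X)\circ\varphi_t\,dt\Big)^2d\vol .
\end{equation}
Define an endomorphism $J=J_g$ by $Q(\theta,\theta')=\Omega(\theta,J\theta')$, and
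extend $Q,\Omega,J$ to $H^1(\Sigma,\CC)$ by complex (bi)linearity. For
$\omega\in H^1(\Sigma,\CC)$, let $\chi_\omega$ be the character of the flat
connection $d+\omega$. Theorem \ref{main} is deduced from the next two statements.

\begin{thm}\label{small}
For small $\omega$, the flow twisted by $\chi_\omega$ has one resonance
$\lambda(\omega)$ near zero on functions. On $1$-forms in $\ker\iota_X$, its
resonances near zero are the roots of
$s^{2G-2}(s-\lambda(\omega))(s-\mu(\omega))$. The functions $\lambda,\mu$ are
holomorphic, and
\[
\lambda(\omega)=\frac{Q(\omega,\omega)}{2\pi A}+O(|\omega|^3),\qquad
\mu(\omega)=\frac{Q(\omega,J^{-2}\omega)}{2G-2}+O(|\omega|^3).
\]
\end{thm}

Up to a nonvanishing factor, $\zeta_{g,\chi_\omega}(s)$ is thus
$s^{2G-2}(s-\mu)/(s-\lambda)$ near zero. Its order jumps unless $J^2$ is scalar. The
expansion of $\lambda$ is classical, see \cite{KS}; the point is that of $\mu$. To
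see that $J^2$ cannot be scalar on all finite covers, we use a tower of normal
covers $\Sigma_n\to\Sigma$ of degree $d_n$, described in \S\ref{tower}. Let
$J_{g,n}$ be the endomorphism $J$ of $(\Sigma_n,g)$.

\begin{thm}\label{trace}
If $g$ and $g'=e^{2\phi}g$ are Anosov metrics, then
\[
\lim_{n\to\infty}\frac{\tr(-J_{g,n}^2)}{d_n}=2\pi A,\qquad
\limsup_{n\to\infty}\frac{\tr(-J_{g,n}J_{g',n})}{d_n}\le2\pi\int_\Sigma e^{\phi}dA_g .
\]
\end{thm}

These traces count intersections of geodesics, as does Bonahon's pairing of
Liouville currents \cite{Bon}. The passage to the limit is in the spirit of L\"uck's
approximation theorem \cite{Luc}. The final step towards Theorem \ref{main} is the
Cauchy--Schwarz argument in a conformal class from Katok's entropy rigidity theorem
\cite{Kat}.

\subsection{Further questions}
Our proof gives no bound on $r_0$. Can one always take $r_0=1$? We also do not know
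whether every metric of nonconstant curvature has an acyclic exception, and Theorem
\ref{acyclic} leaves out odd genus.

\subsection{Structure of the paper}
The results we quote are collected in \S\ref{prelim}. Theorem \ref{small} is proved
in \S\ref{pert}, and Theorem \ref{trace} in \S\ref{covers}. They are combined in
\S\ref{proofmain} to give Theorem \ref{main}. In \S\ref{proofacyclic} we prove
Theorem \ref{acyclic} by perturbing the Jordan block of \cite[Theorem 4]{HT}.

\section{Preliminaries}\label{prelim}
\subsection{Twisted Pollicott--Ruelle resonances}\label{res}
Let $\alpha$ be the contact form. We orient $M$ by $\alpha\wedge d\alpha$, whose
density is $\vol$. Let $\nabla$ be the flat connection associated with $\rho$. For
$k=0,1$, let $P_k=\iota_Xd^\nabla+d^\nabla\iota_X$ act on twisted $k$-forms in
$\ker\iota_X$. We use the following facts; see \cite{DZ16} and
\cite[\S\S2--3]{HT}.

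The resolvent $(P_k+s)^{-1}$ continues meromorphically, and its poles are the
resonances. The generalized resonant states at $s$ are the elements of
$\mathcal D'_{E_u^*}$ (distributions with wavefront set in $E_u^*$) killed by a
power of $P_k+s$. If $m_k$ is the dimension of this space at $s=0$, then
\begin{equation}\label{order}
m(g,\rho)=m_1-2m_0 .
\end{equation}
Coresonant states are defined in the same way with $-X$, $E_s^*$ and the dual
representation. They have the same multiplicities, and
$\langle u,u^*\rangle=\int_M\alpha\wedge u\wedge u^*$ is a perfect pairing between
generalized resonant and coresonant $1$-forms at zero.

Under small perturbations of $g$ and $\rho$, the resonances in a small disc around
zero keep their total multiplicity. We call them the \emph{cluster}. Its spectral
projector and characteristic polynomial depend smoothly on the parameters and
holomorphically on $\rho$, and the usual perturbation formulas for traces hold; see
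\cite{GB}, \cite[\S4]{CDDP} and \cite[\S3]{HT}.

For the trivial representation, $m_0=1$, $m_1=2G$, and there are no Jordan blocks at
zero \cite{DZ17}.

\begin{lem}\label{basic}
(a) If $\rho$ is a rank $r$ representation of $\Gamma$ with $m_0=0$, then
$m_1\ge b_r$.

(b) For any representation of $\pi_1(M)$, a nonzero resonance of $P_0$ is a
resonance of $P_1$.
\end{lem}
\begin{proof}
(a) If $w$ is a closed twisted $1$-form on $\Sigma$, put $f=P_0^{-1}\iota_Xw$. Then
$w-d^\nabla f$ is closed and killed by $\iota_X$, so it is resonant at zero. If it
vanishes, $f$ is smooth and parallel along the fibres, so $w$ is exact on $\Sigma$.
Hence $m_1\ge\dim H^1(\Sigma,\rho)\ge-r\chi(\Sigma)$.

(b) (Compare \cite[\S2]{BL}.) If $(P_0+s)f=0$, then $u=d^\nabla f+sf\alpha$
satisfies $\iota_Xu=0$ and $(P_1+s)u=0$. It is nonzero because
$\alpha\wedge d^\nabla u=sf\,\alpha\wedge d\alpha$.
\end{proof}

\subsection{Representations of the surface group}\label{reps}
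The variety $\Hom(\Gamma,\GL_r(\CC))$ is a fibre of a map
$\GL_r(\CC)^{2G}\to\SL_r(\CC)$. Its local dimension is therefore at least
$(2G-1)r^2+1$. At irreducible points it is smooth of exactly this dimension
\cite{Gol}. By \cite[Theorem 2]{HT}, one has $(m_0,m_1)=(0,b_r)$ on a dense open set
of irreducible representations.

We say that a rank $r$ representation of $\Gamma$ has \emph{type $+$} if
$(m_0,m_1)=(0,b_r+1)$, and \emph{type $-$} if $(m_0,m_1)=(1,b_r+1)$. By
\eqref{order}, type $\pm$ implies $m(g,\rho)=b_r\pm1$.

\subsection{A tower of covers}\label{tower}
As an abstract group, $\Gamma$ has finite index in the group of the Bolza surface,
so it is isomorphic to an arithmetic Fuchsian group. Such a group has property
$(\tau)$ with respect to its congruence subgroups, by Selberg's theorem and the
Jacquet--Langlands correspondence; see \cite[\S4]{LLR}. We may therefore fix a
decreasing sequence of finite index normal subgroups $\Gamma_n$ with trivial
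intersection such that the unitary representation
\[
\varrho_\infty=\bigoplus_n\ell^2_0(\Gamma/\Gamma_n)
\]
has no almost invariant vectors. Here $\ell_0^2$ denotes the functions of sum zero.
Put $\Sigma_n=\Gamma_n\backslash\widetilde\Sigma$ and $d_n=[\Gamma:\Gamma_n]$, and
let $M_n$ be the unit tangent bundle of $\Sigma_n$. The injectivity radius of
$\Sigma_n$ tends to infinity.

\section{Perturbation of the trivial representation}\label{pert}
Let $S$ be the regular part at $s=0$ of $(X+s)^{-1}$ on functions. It preserves
$\mathcal D'_{E_u^*}$, and $XSf$ equals $f$ minus its mean. In this section
$\theta,\theta',\omega$ are closed $1$-forms on $\Sigma$. The flip $v\mapsto-v$
reverses the flow and changes the sign of $\theta(X)$. Hence $\theta(X)$ has mean
zero, and the correlation function of $\theta(X)$ and $\theta'(X)$ is symmetric in
$\theta,\theta'$. The limit \eqref{Q} exists (see Lemma \ref{uniform}), and taking
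the Laplace transform in $T$ identifies it:
\[
Q(\theta,\theta')=\int_M S(\theta(X))\,\theta'(X)\,d\vol .
\]

Put $p_\theta=S(\theta(X))$ and $u_\theta=\theta-dp_\theta$. This form is closed and
killed by $\iota_X$, so it is resonant at zero. Since $H^1(\Sigma)$ injects into
$H^1(M)$ and $m_1=2G$, these are all the resonant $1$-forms at zero. Likewise the
coresonant ones are $u^*_\theta=\theta-dp^*_\theta$, with $Xp_\theta^*=\theta(X)$
and $p^*_\theta\in\mathcal D'_{E_s^*}$.

We have $\alpha\wedge\theta\wedge\theta'=0$, as all three forms kill vertical
vectors. Also $\beta\wedge d\alpha=\beta(X)\,\alpha\wedge d\alpha$ for any $1$-form
$\beta$; in particular $u_\theta\wedge d\alpha=u_\theta^*\wedge d\alpha=0$. Stokes'
formula now gives
\begin{equation}\label{gram}
\langle u_\theta,u^*_{\theta'}\rangle=\int_M\alpha\wedge u_\theta\wedge\theta'
=\int_M\alpha\wedge\theta\wedge u^*_{\theta'}=-Q(\theta,\theta').
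\end{equation}
So $Q$ is nondegenerate. By \eqref{Q} it is positive definite on real classes.

If $\mathsf Q,\mathsf\Omega$ are the matrices of $Q,\Omega$ in a basis, then
$J=\mathsf\Omega^{-1}\mathsf Q$. For a real $Q$-orthonormal basis $(e_j)$ it follows
that
\begin{equation}\label{dual}
\sum_j\Omega(\omega,e_j)^2=-Q(\omega,J^{-2}\omega).
\end{equation}
In particular $-J^{2}$ is $Q$-symmetric and positive.

\begin{proof}[Proof of Theorem \ref{small}]
Twisting by $\chi_\omega$ adds to $P_k$ the multiplication by $W=\omega(X)$. Let
$\Pi_k$ and $S_k$ be the spectral projector and the regular part of the untwisted
resolvent at zero. As there are no Jordan blocks, the sum of the resonances in the
cluster is
\begin{equation}\label{kato}
-\tr(\Pi_kW)+\tr(\Pi_kWS_kW\Pi_k)+O(|\omega|^3).
\end{equation}
For $k=0$ this is the expansion of $\lambda$.

Let $k=1$. For $1$-forms $w,u^*$ in $\ker\iota_X$ we have
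$\langle Ww,u^*\rangle=\int_M\omega\wedge w\wedge u^*$. Thus
$\langle Wu_\theta,u^*_{\theta'}\rangle=\int_M\omega\wedge\theta\wedge\theta'=0$,
that is, $\Pi_1W\Pi_1=0$. To compute the second term of \eqref{kato} we may
therefore replace $S_1Wu_\theta$ by any solution $w\in\mathcal D'_{E_u^*}$ of
$\iota_Xw=0$, $P_1w=Wu_\theta$. We now construct one.

Let $\psi$ be the Levi-Civita connection form on $M$. It satisfies $d\psi=-K\,dA$,
where $K$ is the curvature, and, with our orientation,
$\int_M\psi\wedge\eta=-2\pi\int_\Sigma\eta$ for $2$-forms $\eta$ on $\Sigma$. By
Gauss--Bonnet there is a $1$-form $\beta_1$ on $\Sigma$ such that
\[
\beta_0=\frac{\Omega(\omega,\theta)}{2\pi(2G-2)}\,\psi+\beta_1
\quad\text{satisfies}\quad d\beta_0=\omega\wedge\theta .
\]
Then $\beta=\beta_0+p_\theta\,\omega$ satisfies $d\beta=\omega\wedge u_\theta$. By
\eqref{gram}, the mean of $\beta(X)$ is
\[
\kappa=\frac1{2\pi A}\int_M\beta\wedge d\alpha
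=\frac1{2\pi A}\int_M\alpha\wedge\omega\wedge u_\theta=\frac{Q(\omega,\theta)}{2\pi A}.
\]
Set $w=\beta-dS(\beta(X))-\kappa\alpha$. Then $\iota_Xw=0$ and
$P_1w=\iota_X(\omega\wedge u_\theta)=Wu_\theta$, as required. Since
$\omega\wedge\beta=\omega\wedge\beta_0$ is closed, Stokes' formula and \eqref{gram}
yield
\begin{align*}
\langle Ww,u^*_{\theta'}\rangle
&=\int_M\omega\wedge\beta_0\wedge\theta'+\kappa\int_M\alpha\wedge\omega\wedge u^*_{\theta'}\\
&=\frac{\Omega(\omega,\theta)\Omega(\omega,\theta')}{2G-2}
-\frac{Q(\omega,\theta)Q(\omega,\theta')}{2\pi A}.
\end{align*}
We take the trace using $\langle u_{e_i},u^*_{e_j}\rangle=-\delta_{ij}$ and
\eqref{dual}. The sum of the $2G$ resonances in the cluster is then
\[
\frac{Q(\omega,\omega)}{2\pi A}+\frac{Q(\omega,J^{-2}\omega)}{2G-2}+O(|\omega|^3).
\]
Define $\mu$ as this sum minus $\lambda$. Where $\lambda\neq0$, Lemma \ref{basic}
shows that the cluster contains $\lambda$, and contains $0$ at least $2G-2$ times.
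Its characteristic polynomial is then $s^{2G-2}(s-\lambda)(s-\mu)$. Since
$\lambda\not\equiv0$, this identity extends to all small $\omega$ by continuity.
\end{proof}

\begin{cor}\label{jump}
Suppose that $J^2$ is not scalar, and let $E$ be a finite union of proper subspaces
of $H^1(\Sigma,\CC)$. For each sign there are arbitrarily small $\omega\notin E$ such
that $\chi_\omega$ has type $\pm$.
\end{cor}
\begin{proof}
The forms $Q(\omega,\omega)$ and $Q(\omega,J^{-2}\omega)$ are nondegenerate in
$2G\ge4$ variables and are not proportional. Their zero sets are therefore distinct
irreducible quadrics, neither of which lies in a hyperplane. Pick $\omega_0\notin E$
on the first quadric and off the second. The implicit function theorem, applied to
the holomorphic function $t^{-2}\lambda(t\omega)$ at $(0,\omega_0)$, gives
$\omega_t\to\omega_0$ with $\lambda(t\omega_t)=0$. For small $t\ne0$ we have
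$\mu(t\omega_t)\ne0$ and $t\omega_t\notin E$, so $\chi_{t\omega_t}$ has type $-$.
Exchanging $\lambda$ and $\mu$ gives type $+$.
\end{proof}

\section{The covariance form on large covers}\label{covers}
\subsection{A uniform variance estimate}
Write $B_Tf=\int_0^Tf\circ\varphi_t\,dt$. Norms on $M_n$ are defined by the lifted
metric and measure, without normalization. The next lemma uses Gordin's martingale
method \cite{Gor}. The use of expansion to control twisted transfer operators goes
back to \cite{BGS}; see \cite{Moy} for spectral gaps on random covers of Anosov
surfaces.

\begin{lem}\label{uniform}
There is $C$, independent of $n$, with the following property. For each
$f\in H^3(M_n)$ of mean zero there is $a(f)\ge0$ such that
\[
\Big|\,\|B_Tf\|_{L^2}-\sqrt{Ta(f)}\,\Big|\le C\|f\|_{H^3}\qquad\text{for all }T\ge0 .
\]
\end{lem}
\begin{proof}
Regard $f$ as an equivariant function
$F:S\widetilde\Sigma\to\ell^2(\Gamma/\Gamma_n)=\CC\oplus\ell_0^2$. The
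Hilbert-valued Sobolev inequality on $M$ gives $\|F\|_{C^1}\le C\|f\|_{H^3}$. The two
components are orthogonal, so it suffices to prove the estimate, with $\|F\|_{C^1}$
on the right, for $\varrho$-equivariant $F$ in two fixed cases:
$\varrho=\varrho_\infty$, or $\varrho$ trivial and $F$ of mean zero.

\emph{Step 1: coding.} By \cite{Bow,BoR}, the flow on $M$ is a H\"older factor of the
suspension of an irreducible subshift of finite type $(\Lambda,\sigma)$ under a
H\"older roof $R>0$. The factor map is almost everywhere one-to-one, and $\vol$
corresponds to a multiple of $\mathbb P\times dt$, where $\mathbb P$ is a Gibbs
measure. After adding a coboundary, $R(x)$ depends only on the future
$(x_j)_{j\ge0}$; see \cite{PP}. Put $R_j=\sum_{i<j}R\circ\sigma^i$.

Lift the map $\Lambda\to M$ to a H\"older map $\pi:\Lambda\to S\widetilde\Sigma$.
Then $\varphi_{R(x)}\pi(x)=c(x)\pi(\sigma x)$ with $c:\Lambda\to\Gamma$ locally
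constant. After recoding, $c$ is a function of the edge $(x_0,x_1)$. By changing the
lift on each cylinder, we arrange that $c=1$ on a spanning tree of the undirected
transition graph.

The values of $c$ then generate $\Gamma$. Otherwise, by Scott's theorem that finitely
generated subgroups of $\Gamma$ are intersections of finite index subgroups
\cite{Sco}, they lie in a subgroup $\Gamma'$ of finite index $k>1$. The coding then
lifts to $\Gamma'\backslash S\widetilde\Sigma$, where its image is an invariant set of
relative measure $1/k$. This contradicts the ergodicity of the geodesic flow of that
connected cover.

\emph{Step 2: the transfer operator.} Let $U\Phi(x)=\varrho(c(x))\Phi(\sigma x)$. On
functions of the future, $U$ is an isometry of $L^2(\mathbb P)$ with adjoint
\[
\mathcal L\Phi(x)=\sum_{\sigma y=x}\mathsf w(y)\,\varrho(c(y))^{-1}\Phi(y),
\]
where $\mathsf w>0$ is H\"older and $\sum_{\sigma y=x}\mathsf w(y)=1$. Fix
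$\vartheta<1$ close to $1$. Let $|\Phi|_\vartheta$ be the least constant such that
$|\Phi(x)-\Phi(x')|\le|\Phi|_\vartheta\vartheta^k$ whenever $x,x'$ share their first
$k\ge1$ symbols. Since $\varrho$ is unitary,
\begin{equation}\label{LY}
\|\mathcal L\Phi\|_\infty\le\|\Phi\|_\infty,\qquad
|\mathcal L\Phi|_\vartheta\le C\|\Phi\|_\infty+\vartheta|\Phi|_\vartheta .
\end{equation}
We claim that $1-\mathcal L$ is invertible for the norm
$\|\cdot\|_\infty+|\cdot|_\vartheta$. For trivial $\varrho$, on functions of mean
zero, this is the Ruelle--Perron--Frobenius theorem.

Let $\varrho=\varrho_\infty$. By \eqref{LY} the spectral radius is at most $1$. If the
claim fails, $1$ is a boundary point of the spectrum, so there are $\Phi_i$ of norm
one with $\mathcal L\Phi_i-\Phi_i\to0$. By \eqref{LY},
$\liminf\|\Phi_i\|_\infty>0$. Moreover
$\|U\Phi_i-\Phi_i\|_{L^2}^2=2\,\mathrm{Re}\langle\Phi_i,\Phi_i-\mathcal L\Phi_i\rangle\to0$.
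The functions $|U\Phi_i-\Phi_i|$ are equicontinuous and $\mathbb P$ has full support,
so $\epsilon_i=\|U\Phi_i-\Phi_i\|_\infty\to0$.

If $x_0=x_0'$, prefix a common word of length $k$ to $x$ and $x'$. This gives
$|\Phi_i(x)-\Phi_i(x')|\le2k\epsilon_i+\vartheta^k$ for every $k$. So $\Phi_i$ is
uniformly $o(1)$-close to a vector $v_i(x_0)$, and
$v_i(x_0)-\varrho(c(x_0,x_1))v_i(x_1)\to0$ on every edge. Along the spanning tree
these vectors agree up to $o(1)$. They are bounded away from zero and almost invariant
under a generating set of $\Gamma$. This contradicts \S\ref{tower} and proves the
claim.

\emph{Step 3: martingale decomposition.} Let
$\widehat F(x)=\int_0^{R(x)}F(\varphi_t\pi(x))\,dt$. Let $x^*$ have the same future as
$x$ and a past determined by $x_0$. As in Sinai's lemma \cite{PP}, put
\[
\Xi_1(x)=\sum_{j\ge0}\big(U^j\widehat F(x)-U^j\widehat F(x^*)\big),\qquad
F^+=\widehat F+U\Xi_1-\Xi_1 .
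\]
Then $F^+$ depends only on the future, and $\|\Xi_1\|_\infty$ and the H\"older norm of
$F^+$ are $O(\|F\|_{C^1})$. The scalar proof applies because $\varrho$ is unitary and
$c(\sigma^jx)=c(\sigma^jx^*)$ for $j\geq0$. Next put
$\Xi_2=(1-\mathcal L)^{-1}\mathcal LF^+$ and $Y=F^++\Xi_2-U\Xi_2$. We obtain
\[
\widehat F=Y+U\Xi-\Xi,\qquad \mathcal LY=0,\qquad
\|Y\|_\infty+\|\Xi\|_\infty\le C\|F\|_{C^1},
\]
with $\Xi=\Xi_2-\Xi_1$. At the point $(x,t)$ of the suspension, $0\le t<R(x)$, the
function $B_TF$ therefore differs by $O(\|F\|_{C^1})$ from
\[
Y_T(x,t)=\sum_{j\ge0:\ R_{j+1}(x)\le t+T}U^jY(x).
\]
Expanding the square and using the invariance of $\mathbb P$, we find
\[
\int|Y_T|^2\,d\mathbb P\,dt=T\|Y\|_{L^2}^2
+2\,\mathrm{Re}\sum_{j\ge1}\Big\langle Y,\,U\big[(T-R_j)_+\,U^{j-1}Y\big]\Big\rangle_{L^2(\mathbb P)} .
\]
The functions in square brackets depend only on the future, and $\mathcal LY=0$, so the
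sum vanishes. The lemma follows.
\end{proof}

Let $a_T(f)=T^{-1}\|B_Tf\|^2_{L^2}$. By the lemma, $a_T$ and $a$ are nonnegative
quadratic forms on the mean zero part of $H^3(M_n)$, and
\begin{equation}\label{aT}
\|a\|\le C,\qquad\|a_T-a\|\le CT^{-1/2}\qquad(T\ge1),
\end{equation}
uniformly in $n$. Smooth coboundaries $Xf$ lie in the kernel of $a$, and
$a(\theta(X))=2Q(\theta,\theta)$.

\subsection{Intersections in the universal cover}
Let $g'=e^{2\phi}g$ be Anosov. Objects attached to $g'$ carry a prime, and distances
are measured with $g'$. Fix a small $\delta>0$ and a Thom form $\Theta$ of the diagonal
in $\Sigma\times\Sigma$, supported within distance $\delta$ of it. It lifts to Thom
forms $\Theta_n$ and $\widetilde\Theta$ of the diagonals of $\Sigma_n^2$ and
$\widetilde\Sigma^2$. For curves in $\widetilde\Sigma$ put
$I(\gamma,\gamma')=\int_{\gamma\times\gamma'}\widetilde\Theta$. Let $I_T(v,v')$ be
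this number for the $g$- and $g'$-geodesic segments of length $T$ starting at $v$ and
$v'$. It is a function on
$\mathcal M=\Gamma\backslash(S_g\widetilde\Sigma\times S_{g'}\widetilde\Sigma)$,
which we equip with the product of the Liouville measures.

\begin{lem}\label{crofton}
For $T\ge1$,
\[
\int_{\mathcal M}I_T^2\le8\pi T^2\int_\Sigma e^\phi dA_g+O(T).
\]
If $g'=g$, the left side equals $8\pi AT^2+O(T)$.
\end{lem}
\begin{proof}
Anosov metrics have no conjugate points \cite{Kli}. Geodesics of either metric in
$\widetilde\Sigma$ are thus minimizing, and are uniform quasi-geodesics of a hyperbolic
metric. By the Morse lemma there is $D>\delta$ with the following property. If a
$g$-segment $\gamma$ comes within $\delta$ of two points of a complete $g'$-geodesic
$L$, then every point of $L$ between them is at distance $<D$ from $\gamma$.

Integrating $\widetilde\Theta$ over $L$ in the second variable gives a Thom form of
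$L$, supported in the $\delta$-tube around $L$. It equals $d\chi_L$, where $\chi_L$ is
$0$ on one side of the tube and $\pm1$ on the other, and is bounded uniformly in $L$.

Let $\gamma'\subset L$ be a segment, and suppose that $\gamma$ is at distance $\ge D$
from its endpoints. Then $\gamma$ cannot come within $\delta$ of both $\gamma'$ and
$L\setminus\gamma'$. So one of the following holds:
\begin{enumerate}
\item[(i)] $\gamma$ stays $\delta$ away from $\gamma'$, and $I(\gamma,\gamma')=0$;
\item[(ii)] $\gamma$ stays $\delta$ away from $L\setminus\gamma'$, and
$I(\gamma,\gamma')=\pm\int_\gamma d\chi_L$.
\end{enumerate}
An arbitrary $g$-segment splits into at most three such segments and at most two arcs
of bounded length. Hence $|I_T|\le C$, uniformly in $T$.

Call $(v,v')$ \emph{good} if each of the four endpoints is at distance $\ge D$ from the
other segment. The $D$-neighbourhood of a segment has area $O(T)$ and the Liouville
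measures are invariant, so the remaining pairs have measure $O(T)$ in $\mathcal M$. Let
$N_T$ be the number of intersection points of the two segments.

For a good pair in case (ii), the endpoints of $\gamma$ lie outside the tube. Then
$I_T^2$ is $1$ if $L$ separates them and $0$ otherwise, and
$\gamma\cap L=\gamma\cap\gamma'$. So $I_T^2\le N_T$ on good pairs. If $g'=g$, distinct
geodesics meet at most once, and transversally. In that case $I_T^2=N_T$ on good
pairs, and $N_T\le1$ almost everywhere.

Finally, for fixed $v$, Crofton's formula shows that $\int N_T\,dv'$ is $4T$ times the
$g'$-length $\int_0^Te^{\phi}\circ\varphi_t(v)\,dt$ of $\gamma$. Integration over
$v\in M$ gives $\int_{\mathcal M}N_T=8\pi T^2\int_\Sigma e^\phi dA_g$.
\end{proof}

\subsection{Proof of Theorem \ref{trace}}
Define $F_n(v,v')=\Theta_n((v,0),(0,v'))$ on $M_n\times M_n'$. It is odd, hence of mean
zero, in each variable. Its squared norm in the Hilbert tensor product
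$H^3(M_n)\otimes H^3(M_n')$ is $O(d_n)$, since it is lifted from a fixed neighbourhood
of the diagonal. By \eqref{aT},
\begin{equation}\label{tensor}
\big|(a\otimes a')(F_n)-(a_T\otimes a_T')(F_n)\big|\le CT^{-1/2}d_n .
\end{equation}

Let $(e_i)$ be closed forms giving a basis of $H^1(\Sigma_n,\RR)$. The K\"unneth formula
for the class of the diagonal gives
\[
F_n=\pm\sum_{i,j}(\mathsf\Omega^{-1})_{ij}\,e_i(X)\otimes e_j(X')+XF'+X'F'',
\]
where $F'$ is smooth and odd in $v'$, and $F''$ is smooth and odd in $v$. The last two
terms are in the kernel of $a\otimes a'$. Therefore
\[
(a\otimes a')(F_n)=4\tr\big((\mathsf\Omega^{-1})^{\mathsf T}\mathsf Q\,\mathsf\Omega^{-1}\mathsf Q'\big)
=4\tr(-J_{g,n}J_{g',n}).
\]

On the other hand, $(B_T\otimes B_T')F_n$ is the sum of $I_T$ over the
$\Gamma_n$-translates of $v'$. For fixed $T$ and large $n$, at most one term is nonzero
at each point, because the injectivity radius tends to infinity. Then
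$(a_T\otimes a'_T)(F_n)=d_nT^{-2}\int_{\mathcal M}I_T^2$. Divide \eqref{tensor} by
$d_n$, let $n\to\infty$ and then $T\to\infty$, and apply Lemma \ref{crofton}. \qed

\section{Proof of Theorem \ref{main}}\label{proofmain}
Part (1) is \cite[Corollary C]{FS}, after rescaling the metric. From now on the
curvature of $g$ is not constant.

\begin{prop}\label{rigid}
For all large $n$, the endomorphism $J_{g,n}^2$ is not scalar.
\end{prop}
\begin{proof}
Let $h=e^{2\phi}g$ be the hyperbolic metric conformal to $g$. By \cite[Corollary C]{FS}
and Corollary \ref{jump}, both applied to $(\Sigma_n,h)$, we have $J_{h,n}^2=-c_n'^2$
with $c_n'>0$. Suppose that $J_{g,n}^2=-c_n^2$, $c_n>0$, for infinitely many $n$.

The matrix
$-J_{g,n}J_{h,n}=\big((\mathsf\Omega^{-1})^{\mathsf T}\mathsf Q\,\mathsf\Omega^{-1}\big)\mathsf Q'$
is a product of two positive definite matrices, so its eigenvalues are positive. Their
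geometric mean is $c_nc_n'$. The inequality of arithmetic and geometric means gives
\[
\tr(-J_{g,n}J_{h,n})\ge c_nc_n'\dim H^1(\Sigma_n)
=\sqrt{\tr(-J_{g,n}^2)\,\tr(-J_{h,n}^2)} .
\]
Divide by $d_n$ and use Theorem \ref{trace}:
\[
\int_\Sigma e^\phi dA_g\ge\Big(\int_\Sigma dA_g\int_\Sigma e^{2\phi}dA_g\Big)^{1/2}.
\]
By the equality case of the Cauchy--Schwarz inequality, $\phi$ is constant. This is a
contradiction.
\end{proof}

Fix $n$ as in Proposition \ref{rigid}, with $r_0:=d_n\ge2$, and fix a sign $\pm$. A
nontrivial deck transformation of $\Sigma_n$ fixes a proper subspace of
$H^1(\Sigma_n,\CC)$, since the quotient has smaller genus. By Corollary \ref{jump} there
is a small $\omega$ outside these subspaces such that the character $\chi_\omega$ of
$\Gamma_n$ has type $\pm$. Its conjugates under $\Gamma/\Gamma_n$ are distinct, so
$\rho_1=\mathrm{Ind}_{\Gamma_n}^\Gamma\chi_\omega$ is irreducible by Mackey's criterion.
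The flat bundle of $\rho_1$ is the direct image of that of $\chi_\omega$, so the two have
the same resonant states. As $-\chi(\Sigma_n)=b_{r_0}$, the representation $\rho_1$ has
type $\pm$.

Let $r\ge r_0$. If $r=r_0$, put $\rho_0=\rho_1$. Otherwise put
$\rho_0=\rho_1\oplus\rho_2$, where $\rho_2$ is irreducible of rank $r_1=r-r_0$ with
$(m_0,m_1)=(0,b_{r_1})$. Then $\rho_0$ has type $\pm$. The next two lemmas complete the
proof.

\begin{lem}\label{F}
Near $\rho_0$ in $\Hom(\Gamma,\GL_r(\CC))$ there is a holomorphic function $F$, with
$F(\rho_0)=0$, whose irreducible zeros have type $\pm$. Near each such zero, $\{F=0\}$
is a complex hypersurface.
\end{lem}
\begin{proof}
In type $+$, nearby representations have $m_0=0$. By Lemma \ref{basic}(a), at least $b_r$
of the $b_r+1$ resonances in the cluster of $P_1$ are zero. Let $F$ be their sum.

In type $-$, let $F$ be the single resonance in the cluster of $P_0$. Where $F\ne0$, the
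cluster of $P_1$ has characteristic polynomial $s^{b_r}(s-F)$, by Lemma \ref{basic}. The
set $\{F\ne0\}$ is dense among irreducible representations by \S\ref{reps}, so this
identity also holds at irreducible zeros of $F$.

In both cases irreducible zeros have type $\pm$. By \S\ref{reps} they are smooth points
of the representation variety, and $F$ does not vanish identically near them.
\end{proof}

\begin{lem}
The function $F$ has irreducible zeros.
\end{lem}
\begin{proof}
We may assume $r>r_0$. By \S\ref{reps}, the set $\{F=0\}$ has dimension at least
$(2G-1)r^2$ at $\rho_0$. We bound the dimension of the reducible locus.

The representations $\rho_1,\rho_2$ are not isomorphic, as their multiplicities differ.
So the two summands are the only nontrivial invariant subspaces of $\rho_0$. A nearby
reducible representation therefore preserves a subspace close to one of them, and its two
diagonal blocks are irreducible and not isomorphic. The subspace depends on $r_0r_1$
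parameters, and the diagonal blocks on $(2G-1)(r_0^2+r_1^2)+2$. The off-diagonal block is
a cocycle with values in a module of dimension $r_0r_1$ whose $H^2$ vanishes, by duality
and Schur's lemma. It depends on $(2G-1)r_0r_1$ parameters. The total is
\[
(2G-1)r^2+2-(2G-2)r_0r_1<(2G-1)r^2 .\qedhere
\]
\end{proof}

Thus $\mathcal Z_{g,r}$ contains both hypersurfaces. Its codimension is at least one by
\cite[Theorem 1]{HT}, hence exactly one. \qed

\section{Proof of Theorem \ref{acyclic}}\label{proofacyclic}
\subsection{The unperturbed cluster}
Let $G=2$, and let $0=\nu_0<\nu_1\le\nu_2\le\dots$ be the Laplace eigenvalues of a
hyperbolic metric. Otal and Rosas \cite{OR} proved that $\nu_2>\frac14$. The eigenvalue
$\nu_1$ takes values on both sides of $\frac14$ on Teichm\"uller space
\cite[\S6.2]{HT}, and it is real analytic where it is simple \cite[Chapter 14]{Bus}.
Along an analytic path joining two such surfaces, the zeros of $\nu_1-\frac14$ are thus
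isolated. We obtain a smooth family of hyperbolic metrics $h_z$ such that
$\nu_1(h_z)-\frac14$ changes sign at $z=0$. Let $\Psi$ be a real normalized eigenfunction
of $h_0$ for the simple eigenvalue $\frac14$.

Write $M$ as a quotient of $\SL_2(\RR)$ using $h_z$, and let
$\tau_z:\pi_1(M)\to\SL_2(\RR)$ be the tautological representation. It is irreducible and
acyclic \cite[\S6.2 and Lemma 2.1]{HT}. The standard left-invariant fields satisfy
\[
[X,U_\pm]=\pm U_\pm,\qquad [U_+,U_-]=2X .
\]
Let $\alpha,\beta_+,\beta_-$ be the dual coframe, so that
$d\alpha=-2\beta_+\wedge\beta_-$ and $\mathcal L_X\beta_\pm=\mp\beta_\pm$. The Casimir
operator $\mathcal C=X^2+\frac12(U_+U_-+U_-U_+)$ acts as $-\Delta$ on functions on
$\Sigma$. The two columns of a matrix in $\SL_2(\RR)$ give a frame $s_\pm$ of the flat
bundle, with $\nabla_Xs_\pm=\pm\frac12s_\pm$; in this frame $\nabla_{U_\pm}$ has zero
diagonal coefficients.

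So $P_0$ acts on the line $s_\pm$ as $X\pm\frac12$. The operator $P_1$ acts on
$\beta_+s_\pm$ as $X-1\pm\frac12$, and on $\beta_-s_\pm$ as $X+1\pm\frac12$. The scalar
operator $X$ has no resonances with positive real part. Its resonances near $-\frac12$ and
$-\frac32$ are, with multiplicity,
\[
-\tfrac12\pm\sqrt{\tfrac14-\nu_1},\qquad-\tfrac32\pm\sqrt{\tfrac14-\nu_1};
\]
see \cite{GHW} and \cite[\S6]{HT}. The cluster of $P_0$ thus has rank $2$ and lives on
$s_-$. That of $P_1$ has rank $4$ and lives on $\beta_+s_+$ and $\beta_+s_-$.

For the pair $(e^{2\phi}h_z,\tau_z)$, with $\phi\in C^\infty(\Sigma,\RR)$ small, let $t_k$
be the trace of $P_k$ on its cluster, and $e$ the determinant of $P_0$ on its cluster.
These numbers are real because $\tau_z$ is real, and
\begin{equation}\label{base}
t_0=t_1=0,\qquad e=\nu_1(h_z)-\tfrac14\qquad\text{when }\phi=0 .
\end{equation}

\subsection{First variation}
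Take $z=0$. Let $\Pi$ and $\Pi'$ be the rank two spectral projectors of $X$ at the
resonances $-\frac12$ and $-\frac32$. Put $N=(X-\frac12)\Pi$, so that $N^2=0$, and define
for $f\in C^\infty(M)$
\[
p(f)=\tr(\Pi fN),\qquad q(f)=\tr(\Pi f\Pi).
\]
Both functionals vanish on $Xf=[X,f]$. Hence they take the same value on $U_+U_-f$,
$U_-U_+f$ and $\mathcal Cf$.

\begin{lem}\label{var}
The differentials of $t_0$ and $t_1$ at $\phi=0$ satisfy
\[
dt_0(\phi)=-p(\phi)+\tfrac12q(\mathcal C\phi),\qquad
dt_1(\phi)=2\,dt_0(\phi)-p(\mathcal C\phi).
\]
\end{lem}
\begin{proof}
After rescaling the fibres, the geodesic flow of $e^{2\epsilon\phi}h_0$ is the Reeb flow
of $e^{\epsilon\phi}\alpha$. The derivative of the Reeb field at $\epsilon=0$ is
\[
\dot X=-\phi X-\tfrac12(U_-\phi)U_++\tfrac12(U_+\phi)U_- .
\]
We identify the $1$-forms killed by the Reeb field with sections of the fixed bundle
$(\ker\alpha)^*$. The derivative of $t_k$ is the trace of $\dot P_k$ against the spectral
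projector, so only the diagonal entries of $\dot P_k$ matter. On $s_-$ the entry is
$\dot X+\frac12\phi$. Since $-\beta_+([\dot X,U_+])=\phi-\frac12U_+U_-\phi$, the entry on
$\beta_+s_\pm$ is
\[
B_\pm=-\phi\,(X-1\pm\tfrac12)-\tfrac12\,U_+\circ(U_-\phi)+\tfrac12(U_+\phi)U_- .
\]

The commutation relations intertwine the resolvents. As $\frac12$ is not a resonance, they
give
\[
U_-\Pi=0,\quad \Pi U_+=0,\quad \Pi'U_+=U_+\Pi,\quad \Pi U_-=U_-\Pi'.
\]
It follows that $\Pi(U_-\phi)U_+\Pi=-\Pi(U_+U_-\phi)\Pi$. This proves the formula for
$dt_0$. It also follows that $\tr(\Pi B_+\Pi)=-p(\phi)$.

Next, $U_-U_+\Pi=\Pi U_-U_+=K$, where $K=-2X\Pi=-\Pi-2N$ is invertible on the range of
$\Pi$. So $U_+$ maps this range onto that of $\Pi'$, and $\Pi'=U_+K^{-1}\Pi U_-$. Thus
\[
\tr(\Pi'B_-\Pi')=\tr(K^{-1}\Pi\,U_-B_-U_+\Pi).
\]
The three terms of $B_-$ contribute to $\Pi\,U_-B_-U_+\Pi$ respectively
\[
\Pi(U_+U_-\phi)N-\Pi\phi KN,\qquad \tfrac12K(U_+U_-\phi)\Pi,\qquad
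\tfrac12\Pi(U_-U_+\phi)K .
\]
Since $NK^{-1}=-N$, the trace is $-p(\mathcal C\phi)-p(\phi)+q(\mathcal C\phi)$. Adding
$-p(\phi)$ gives $dt_1$.
\end{proof}

The next computation is modelled on that of Anantharaman and Zelditch \cite{AZ}. In it,
$\Gamma(\cdot)$ is Euler's function.

\begin{lem}\label{ratio}
Let $\Delta\phi=\nu\phi$ with $\nu=\frac14+\xi^2$, $\xi>0$, and suppose that
$\int_\Sigma\phi\Psi^2\neq0$. Then $p(\phi)\ne0$, and
$|q(\phi)/p(\phi)|=2\log\xi+O(1)$ as $\xi\to\infty$.
\end{lem}
\begin{proof}
Sum over all oriented closed geodesics $\gamma$, with length $\ell$ and primitive geodesic
$\gamma^\#$, and put
\[
Z(t)=\sum_\gamma\frac{e^{-(t-1)\ell}}{4\sinh^2(\ell/2)}\int_{\gamma^\#}\phi .
\]
By the residue formula of Sch\"utte and Weich \cite[Theorem 1.1]{SW}, $Z$ is meromorphic,
with polar part $q(\phi)(t-\frac12)^{-1}-p(\phi)(t-\frac12)^{-2}$ at $t=\frac12$. We compute
this polar part in a second way.

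The kernel of $(\Delta+t(t-1))^{-1}$ on the hyperbolic plane is
\[
\mathcal G_t=\frac{\Gamma(t)^2}{4\pi\Gamma(2t)}\,u^{-t}\big(1+O(u^{-1})\big),\qquad
u=\sinh^2(d/2)\to\infty,
\]
where $d$ is the distance. Put
$H(t)=\int_\Sigma\phi(x)\sum_{\gamma\ne1}\mathcal G_t(x,\gamma x)\,dA$, with the sum over
deck transformations. Since $\int\phi=0$, the difference $H(t)-H(t_*)$ is the trace of
$\phi$ times the difference of the resolvents on $\Sigma$. So the polar part of $H$ at
$\frac12$ is $(t-\frac12)^{-2}\int\phi\Psi^2$.

Now unfold the sum over conjugacy classes. At signed distance $y$ from the axis of $\gamma$
we have $u(x,\gamma x)=\sinh^2(\ell/2)\cosh^2y$. The even part in $y$ of the integral of
$\phi$ over the equidistant curve, parametrized by arclength on the axis, is
$V(y)\int_{\gamma^\#}\phi$. Here
\[
V''+\tanh y\,V'+\nu V=0,\qquad V(0)=1,\quad V'(0)=0 .
\]
The integral $\mathcal I(t)=\int_\RR V(y)\cosh^{1-2t}y\,dy$ converges for
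$\mathrm{Re}\,t>\frac14$. Integration by parts gives
$t^2\mathcal I(t+1)=\big((t-\frac14)^2+\frac{\xi^2}4\big)\mathcal I(t)$, and
$\mathcal I(t)\sim\sqrt{\pi/t}$ as $t\to+\infty$. Hence
$\mathcal I(t)=\sqrt\pi\,\Gamma(t-\frac14+\frac{i\xi}2)\Gamma(t-\frac14-\frac{i\xi}2)/\Gamma(t)^2$.

The terms of relative size $O(u^{-1})$ or $O(e^{-\ell})$ give series that converge for
$\mathrm{Re}\,t>0$. So $H-EZ$ is holomorphic for $\mathrm{Re}\,t>\frac14$, where
\[
E(t)=\frac{4^t\,\Gamma(t-\frac14+\frac{i\xi}2)\,\Gamma(t-\frac14-\frac{i\xi}2)}{4\sqrt\pi\,\Gamma(2t)} .
\]
Therefore $p(\phi)=-E(\frac12)^{-1}\int\phi\Psi^2$ and
$q(\phi)/p(\phi)=E'(\frac12)/E(\frac12)$. Stirling's formula concludes the proof.
\end{proof}

Nonvanishing results of the following kind are due to Reznikov \cite{Rez}. We include a short
proof, based on the analytic continuation idea of \cite{BeR}.

\begin{lem}\label{triple}
The function $\Psi^2$ is not a finite sum of Laplace eigenfunctions.
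\end{lem}
\begin{proof}
Let $\eta=X+\frac i2(U_++U_-)$, a complex vector field that shifts the Fourier mode in the
fibres by one. If $\Delta f=\nu f$ on $\Sigma$ with $\nu>0$, the functions $\eta^kf$ are
orthogonal in $L^2(M)$, and
\[
\|\eta^kf\|^2=\|f\|^2\prod_{j<k}\big(j(j+1)+\nu\big)\sim C_f\,k!^2/k .
\]
Their Sobolev norms exceed their $L^2$ norms by factors polynomial in $k$. So for $0<w<1$ the
series $\mathcal F_f=\sum_kw^k\eta^kf/k!$ converges in $C^\infty(M)$, and
$\|\mathcal F_f\|^2\sim C_f\log\frac1{1-w}$ as $w\to1$. If $\Psi^2$ were a finite sum, we
would get $\|\mathcal F_{\Psi^2}\|^2=O(\log\frac1{1-w})$. But Leibniz' rule gives
$\mathcal F_{\Psi^2}=\mathcal F_\Psi^2$. By Cauchy--Schwarz,
$\|\mathcal F_{\Psi^2}\|^2\ge c\|\mathcal F_\Psi\|^4\ge c'\log^2\frac1{1-w}$, a contradiction.
\end{proof}

\subsection{End of the proof}
By Lemma \ref{triple}, there are real eigenfunctions $\phi$ with arbitrarily large eigenvalue
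$\nu$ to which Lemma \ref{ratio} applies. For these, Lemma \ref{var} gives
\[
(dt_1-2dt_0)(\phi)=\nu p(\phi)\ne0,\qquad
\frac{dt_0(\phi)}{(dt_1-2dt_0)(\phi)}=-\frac1\nu-\frac{q(\phi)}{2p(\phi)} .
\]
The ratio is unbounded, so $dt_0$ and $dt_1$ are linearly independent. Restrict $\phi$ to a
plane on which they remain independent. By \eqref{base} and the inverse function theorem,
$(z,t_0,t_1)$ are local coordinates on the resulting three-parameter family, and $\phi=0$
corresponds to $t_0=t_1=0$. The function $e(z,0,0)$ changes sign at $z=0$. Hence, for all
small $(t_0,t_1)$, there is a small $z$ with $e(z,t_0,t_1)=0$. The corresponding metric is
negatively curved, being close to $h_0$. Fix a small $\epsilon\neq0$.

\emph{A pole.} Take $(t_0,t_1)=(0,\epsilon)$. Both eigenvalues of $P_0$ on its cluster vanish,
so $m_0=2$. Since $t_1\ne0$, we have $m_1\le3$. By \eqref{order}, $m<0$.

\emph{A zero.} Take $(t_0,t_1)=(\epsilon,\epsilon)$. The eigenvalues of $P_0$ on its cluster
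are $0$ and $\epsilon$, so $m_0=1$. Let $f$ and $f^*$ be the resonant and coresonant sections
at zero. Neither $\tau_z$ nor its dual has invariant vectors, so $d^\nabla f$ and
$d^\nabla f^*$ are nonzero resonant and coresonant $1$-forms. By Stokes' formula,
\[
\langle d^\nabla f,d^\nabla f^*\rangle=\pm\int_Mf\,d\alpha\wedge d^\nabla f^*=0 .
\]
Since the pairing is perfect, $m_1\ge2$. By Lemma \ref{basic}(b), $\epsilon$ is a third
eigenvalue of $P_1$ on its cluster. The fourth is $t_1-\epsilon=0$. Thus $m_1=3$ and $m=1$.

\emph{Even genus.} Pull back the last example $(g_+,\tau_+)$ to a cyclic cover of odd degree
$d$, which has genus $d+1$. The pulled back representation is the tautological one of the
cover, so it is irreducible and acyclic. Its zeta function is
$\prod_\chi\zeta_{g_+,\tau_+\otimes\chi}$, where $\chi$ runs over the characters of
$\mathbb Z/d\mathbb Z$. As $\tau_+$ is real, the factors for $\chi$ and $\bar\chi$ have the
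same order at zero. Only the trivial character is real, so the total order is odd. \qed

\end{document}
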